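\documentclass{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Twisted symmetric square $L$-functions]{A short proof of Munshi's bound for twisted symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $f$ is a holomorphic newform of level one and $\chi$ is a primitive character modulo a power $M$ of an odd prime $q$. We give a short proof of the estimate
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,q} M^{\frac23}(\log M)^{\frac32},
$$
which contains Munshi's subconvex bound in the depth aspect. The saving comes from the orthogonality of additive characters, applied to the product of $f$ with a theta series.
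\end{abstract}

\maketitle


\section{Introduction}
\label{intro}

Fix a newform $f\in S_k(1)$, and let $\chi$ vary over primitive characters modulo $M$. The convexity bound for $L(\frac12,\Sym f\otimes\chi)$ is $M^{3/4+\varepsilon}$. Blomer \cite{Bl} lowered the exponent for quadratic $\chi$ of prime conductor. Munshi obtained the exponent $2/3$, first for $M$ the cube of a prime \cite{Mu1}, and then for $M$ an arbitrary power of a fixed odd prime \cite{Mu3}. The argument of \cite{Mu3} embeds $f$ in a family of large level. It passes through the approximate functional equation, the Petersson formula, two rounds of reciprocity and Poisson summation with their character sums and oscillatory integrals, and Heath-Brown's quadratic large sieve.

Related bounds have since been found by other methods. For Hecke--Maass forms on $\mathrm{SL}_3(\mathbb Z)$, Sun and Zhao \cite{SZ} reached the weaker exponent $27/40$ in the depth aspect by the delta method. For self-dual Hecke--Maass forms, Ganguly, Humphries, Lin and Nunes \cite{GHLN} reached the stronger exponent $5/8$ for all $M$. They use the Kuznetsov and $\mathrm{GL}_3$ Voronoi formulae, the non-negativity of central values on $\mathrm{GL}_3\times\mathrm{GL}_2$, and the character sum estimates of Petrow and Young. Our aim here is a simpler proof rather than a new exponent. We use none of the tools just listed to establish the following.

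\begin{theorem}
\label{mthm}
Suppose that $f\in S_k(1)$ is a newform, $q$ is an odd prime, and $\chi$ is a primitive character modulo $M=q^{\ell}$ with $\ell\geq1$. Then, uniformly in $\ell$ and $\chi$,
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,q} M^{\frac23}(\log M)^{\frac32}\ll_{\varepsilon} q^{\frac34\ell-\frac1{12}\ell+\ell\varepsilon}.
$$
For $\ell\geq 2$ the first implied constant is $O_f(q^{10/3})$, and for $3\mid\ell$ it is $O_f(1)$.
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{Mu3}. The last assertion also recovers the bound of \cite{Mu1} for $M=q^3$ with $q\to\infty$.
\end{remark}

\begin{remark}
The $L$-function is essentially the Mellin transform of the constant term of $\bar f\theta_\chi$, where $\theta_\chi$ is the theta series of $\chi$. This product lives on a surface of volume about $M^2$. Averaging it over the translations $z\mapsto z+u/H$, with $H$ near $M^{2/3}$, changes neither its level nor its constant term. We show that the average has squared norm $O_{f,q}(M^{4/3})$, and that this norm dominates the norm of the constant term.
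\end{remark}

\begin{remark}
The link between $\bar f\theta_\chi$ and the symmetric square is due to Shimura \cite{Sh2}. Bounding a period through the norm of a product of automorphic forms, and gaining by averaging translates, are ideas of Bernstein--Reznikov \cite{BR} and Venkatesh \cite{V}. Blomer, Jana and Nelson \cite[\S1.3]{BJN} suggested that sums of products could make this method sharper. The closest work in method is that of Nelson \cite{N1,N2}, who used products of cusp forms with theta series to study symmetric square $L$-functions when the cusp form varies. Lemma \ref{average} is a form of the standard fact that the operator $U_H$ lowers the level (compare \cite{SS}), Lemma \ref{bessel} is a standard unfolding, and \eqref{postnikov} is the linear case of Postnikov's formula \cite{P}. What we add is the choice of the average and the pointwise estimate of Lemma~\ref{pointwise}.
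\end{remark}


\section{Preliminaries}
\label{prelim}

We begin with the two classical results that will be quoted without proof. Write $z=x+iy\in\mathbb H$, $d\mu=y^{-2}dx\,dy$, $e(z)=e^{2\pi iz}$ and
$$
f(z)=\sum_{n=1}^{\infty}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad F(z)=y^{\frac k2}\overline{f(z)}.
$$
The Hecke eigenvalues $\lambda_f(n)$ are real. As $f$ is a cusp form, $F$ is bounded on $\mathbb H$, and hence $\lambda_f(n)\ll_f n^{1/2}$. Define $\nu\in\{0,1\}$ by $\chi(-1)=(-1)^{\nu}$. For large $\re s$,
\begin{align}
\label{series}
L(s,\Sym f\otimes\chi)=L(2s,\chi^2)\sum_{n=1}^{\infty}\lambda_f(n^2)\chi(n)n^{-s}.
\end{align}
The first result is the functional equation (see \cite{GeJ} together with \cite{GoJ}). The function
$$
\Lambda(s,\chi)=\left(\frac M\pi\right)^{\frac{3s}2}\Gamma\left(\frac{s+1-\nu}{2}\right)\Gamma\left(\frac{s+k-1}{2}\right)\Gamma\left(\frac{s+k}{2}\right)L(s,\Sym f\otimes\chi)
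$$
is entire and bounded in vertical strips, and
\begin{align}
\label{fe}
|\Lambda(s,\chi)|=|\Lambda(1-s,\bar\chi)|.
\end{align}

The second result is the modularity of the theta series
$$
\Theta(z)=y^{\frac\nu2+\frac14}\sum_{n\in\mathbb Z}\chi(n)n^{\nu}e(n^2z).
$$
By \cite[Proposition 2.2]{Sh1}, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4M^2)$ we have
$$
\Theta(\gamma z)=\omega(c,d)\,e^{i(\nu+\frac12)\arg(cz+d)}\,\Theta(z),\qquad \omega(c,d)=\chi(d)\varepsilon_d^{-1}\left(\frac cd\right).
$$
Here $-\pi<\arg\leq\pi$, and $\varepsilon_d$ is $1$ or $i$ according as $d\equiv 1$ or $3\bmod 4$. For $c\neq0$ the quadratic symbol $\left(\frac c\cdot\right)$ is a real character modulo $4|c|$, and $\left(\frac{0}{\pm1}\right)=1$. Thus the product $\Psi=F\Theta$ satisfies
\begin{align}
\label{law}
\Psi(\gamma z)=J(\gamma,z)\Psi(z),\qquad J(\gamma,z)=\omega(c,d)\,e^{i(\nu+\frac12-k)\arg(cz+d)}.
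\end{align}
The factor of automorphy $J$ has absolute value $1$, and it equals $1$ when $c=0$.

For given $q$ there are only finitely many characters with $\ell=1$, so we assume from now on that $\ell\geq2$. Since $q$ is odd, $\chi$ is then not real. We set
$$
D=q^{\lceil \ell/3\rceil},\qquad H=D^2,\qquad N=4H^3,\qquad \Delta=D^3/M\in\{1,q,q^2\}.
$$
Note that $N$ is a square and a multiple of $4M^2$. All implied constants below depend at most on $f$.


\section{Averaging and unfolding}
\label{sec-average}

Our main object is the following average, together with its constant term:
$$
\Phi(z)=\frac1H\sum_{u\bmod H}\Psi\left(z+\frac uH\right),\qquad \phi(y)=\int_0^1\Phi(x+iy)\,dx=\int_0^1\Psi(x+iy)\,dx.
$$
Suppose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ with $H^2\mid c$. For $u\in\mathbb Z$ put $u'=ud^2$. Since $ud-u'a=-ubcd$, the matrix
$$
\gamma'=\begin{pmatrix}1&\frac uH\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-\frac{u'}H\\0&1\end{pmatrix}
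=\begin{pmatrix}a+\frac{uc}H&b-\frac{ubcd}{H}-\frac{uu'c}{H^2}\\ c&d-\frac{u'c}H\end{pmatrix}
$$
lies in $\SL$. If $d'$ denotes its lower right entry, then
\begin{align}
\label{commute}
\gamma z+\frac uH=\gamma'\left(z+\frac{u'}H\right),\qquad c\left(z+\frac{u'}H\right)+d'=cz+d.
\end{align}

\begin{lemma}
\label{average}
For all $\gamma\in\Gamma_0(N)$ we have $\Phi(\gamma z)=J(\gamma,z)\Phi(z)$.
\end{lemma}

\begin{proof}
The case $c=0$ is clear, so let $c=Nc_0\neq0$. As $N$ is a square, we have $\omega(c,d)=\chi(d)\varepsilon_d^{-1}\left(\frac{c_0}d\right)$ for $(c,d)=1$. This depends only on $d$ modulo $4M|c_0|$, which divides $c/H$. Hence $\omega(c,d')=\omega(c,d)$. Now \eqref{law} and \eqref{commute} give $\Psi(\gamma z+u/H)=J(\gamma,z)\Psi(z+u'/H)$, and $u\mapsto u'$ permutes the residues modulo $H$.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm on $\Gamma_0(N)\backslash\mathbb H$ for the measure $d\mu$, with no normalization of the volume.

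\begin{lemma}
\label{bessel}
We have
$$
\int_0^\infty|\phi(y)|^2\frac{dy}{y^2}\leq\|\Phi\|^2.
$$
\end{lemma}

\begin{proof}
Let $w$ be continuous and compactly supported on $(0,\infty)$. With $\Gamma_\infty$ the group of upper triangular matrices in $\SL$, form the incomplete Eisenstein series
$$
E(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\overline{J(\gamma,z)}\,w(\im\gamma z).
$$
The sum is locally finite, it has compact support modulo $\Gamma_0(N)$, and it transforms in the same way as $\Phi$. Grouping the non-trivial cosets by $c>0$ and $d\bmod c$, we find that $\int_0^1E(x+iy)\,dx$ equals
$$
w(y)+\sum_{\substack{c>0\\N\mid c}}\Biggl(\,\sum_{\substack{d\bmod c\\(c,d)=1}}\overline{\omega(c,d)}\Biggr)\int_{\mathbb R}e^{-i(\nu+\frac12-k)\arg(x+iy)}\,w\left(\frac{y}{c^2(x^2+y^2)}\right)dx.
$$
Since $\chi$ is not real, for each $c$ there is an integer $\rho$ coprime to $c$ with $\chi(\rho)^2\neq1$. As $\omega(c,d\rho^2)=\chi(\rho)^2\omega(c,d)$, the sum over $d$ vanishes. So the constant term of $E$ is $w$, and unfolding gives
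$$
\langle\Phi,E\rangle=\int_0^\infty\phi(y)\overline{w(y)}\frac{dy}{y^2},\qquad \langle E,E\rangle=\int_0^\infty|w(y)|^2\frac{dy}{y^2}.
$$
The lemma follows from $|\langle\Phi,E\rangle|\leq\|\Phi\|\|E\|$, because $w$ is arbitrary.
\end{proof}


\section{Poisson summation and the series $\vartheta_{\alpha,\beta}(\tau)$}
\label{sec-theta}

To estimate $\Phi$ we shall expand it in theta series with characteristics. For real $\alpha,\beta$ and $\tau\in\mathbb H$ with $v=\im\tau$, put
$$
\vartheta_{\alpha,\beta}(\tau)=v^{\frac\nu2+\frac14}\sum_{n\in\mathbb Z+\alpha}n^\nu e\left(\tfrac12n^2\tau+n\beta\right),\qquad B(\tau)=\sup_{\alpha,\beta}|\vartheta_{\alpha,\beta}(\tau)|^2.
$$
Poisson summation and the Gaussian integral
$$
\int_{\mathbb R}x^\nu e\left(\tfrac12x^2\tau+x\xi\right)dx=(-i\tau)^{-\frac12}\left(-\frac\xi\tau\right)^{\nu}e\left(-\frac{\xi^2}{2\tau}\right)
$$
give Jacobi's inversion formula
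\begin{align}
\label{jacobi}
\vartheta_{\alpha,\beta}(\tau)=\eta(\tau)\,e(\alpha\beta)\,\vartheta_{\beta,-\alpha}(-1/\tau).
\end{align}
Here $\eta(\tau)=(-i\tau)^{-1/2}(-\tau)^{-\nu}|\tau|^{\nu+1/2}$ has absolute value $1$ and does not depend on $\alpha$ or $\beta$.

\begin{lemma}
\label{theta}
The function $B$ is $\SL$-invariant and integrable over $\SL\backslash\mathbb H$. Moreover, if $h,t\in\mathbb Z$ and $\tau_t=\tau/(2Ht\tau+1)$, then
\begin{align}
\label{eigen}
\vartheta_{\alpha,h/H}(\tau_t)=\frac{\eta(\tau_t)}{\eta(\tau)}\,e\left(-\frac{th^2}{H}\right)\vartheta_{\alpha,h/H}(\tau).
\end{align}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ we have $\frac12(j+\alpha)^2\equiv j(\alpha+\frac12)+\frac12\alpha^2\bmod 1$. Hence $|\vartheta_{\alpha,\beta}(\tau+1)|=|\vartheta_{\alpha,\alpha+\beta+1/2}(\tau)|$, which together with \eqref{jacobi} proves the invariance. For $v\geq\frac12$ we have, uniformly in $\alpha$ and $\beta$,
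$$
|\vartheta_{\alpha,\beta}(\tau)|\leq v^{\frac14}\sum_{n\in\mathbb Z+\alpha}|n\sqrt v|^{\nu}e^{-\pi n^2v}\ll v^{\frac14}.
$$
So $B(\tau)\ll v^{1/2}$ on the standard fundamental domain, and $B$ is integrable.

Finally, $-1/\tau_t=-1/\tau-2Ht$, and $e(-Htn^2)=e(-th^2/H)$ for all $n\in\mathbb Z+h/H$. Thus \eqref{eigen} follows on applying \eqref{jacobi} at $\tau_t$ and at $\tau$.
\end{proof}


\section{Orthogonality and the norm of $\Phi$}
\label{sec-norm}

Since $M\mid D^3$ and $D^3\mid H^2$, the map $m\mapsto\chi(1+Hm)$ is an additive character modulo $D$. Write it as $e(Am/D)$ with $A\in\mathbb Z$. If $q\nmid n$ and $n\bar n\equiv1\bmod D$, then $n+H\equiv n(1+H\bar n)\bmod D^3$, and so
\begin{align}
\label{postnikov}
\chi(n+H)=e\left(\frac{A\bar n}{D}\right)\chi(n).
\end{align}
This relation will confine the characteristics $(r/D,h/H)$ that occur in $\Phi$ to the set of pairs
$$
\mathcal P=\left\{(r,h)\in\mathbb Z^2:\ 0\leq r<D,\ \ q\nmid r,\ \ 0\leq h<H,\ \ rh\equiv A\bmod D\right\}.
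$$
On this set the eigenvalues in \eqref{eigen} have small multiplicity.

\begin{lemma}
\label{count}
For each $m$, at most $2\Delta^2$ pairs $(r,h)\in\mathcal P$ satisfy $h^2\equiv m\bmod H$.
\end{lemma}

\begin{proof}
Let $G=\gcd(A,D)$. The primitive character $\chi$ is trivial on $1+(D^3/G)\mathbb Z$, so $M\leq D^3/G$, that is, $G\leq\Delta$. For $(r,h)\in\mathcal P$ we have $\gcd(h,D)=G$. Thus $h/G$ is a unit modulo $H/G^2$, and its square in this modulus is determined by $m$. As $q$ is odd, $h/G$ lies in at most two classes modulo $H/G^2$. This leaves at most $2G$ values of $h$. For each of them, $rh\equiv A\bmod D$ has at most $G$ solutions $r$.
\end{proof}

We come to the main estimate.

\begin{lemma}
\label{pointwise}
Let $z\in\mathbb H$ and $z_t=z/(4H^2tz+1)$. Then
$$
\sum_{t=0}^{H-1}|\Phi(z_t)|^2\leq 4\Delta^2\|F\|_\infty^2\,B(2Hz).
$$
\end{lemma}

\begin{proof}
Keep $z$ fixed, and define
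$$
F_m=\frac1H\sum_{u\bmod H}F\left(z+\frac uH\right)e\left(\frac{mu}H\right),\qquad g(n)=\chi(n)F_{n^2}.
$$
Apply \eqref{commute} to $\gamma=\left(\begin{smallmatrix}1&0\\4H^2t&1\end{smallmatrix}\right)$, for which $u'=u$. Since $f$ has level one, we get
$$
F\left(z_t+\frac uH\right)=e^{-ik\arg(4H^2tz+1)}F\left(z+\frac uH\right).
$$
The factor in front does not depend on $u$. Inserting the series for $\Theta$ into the definition of $\Phi$, we therefore obtain
\begin{align}
\label{frozen}
|\Phi(z_t)|=(\im z_t)^{\frac\nu2+\frac14}\Bigl|\sum_{n\in\mathbb Z}g(n)n^\nu e(n^2z_t)\Bigr|,
\end{align}
with the same coefficients $g(n)$ for every $t$.

The function $g$ has period $D^3=DH$ and vanishes on multiples of $q$. On each progression $n\equiv r\bmod D$, with $0\leq r<D$ and $q\nmid r$, it has a unique finite Fourier expansion
$$
g(n)=\sum_{h=0}^{H-1}\hat g(r,h)\,e\left(\frac{hn}{DH}\right).
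$$
The shift $n\mapsto n+H$ preserves the progression and multiplies the $h$-th exponential by $e(h/D)$. It fixes $F_{n^2}$, so by \eqref{postnikov} it multiplies $g(n)$ by $e(A\bar r/D)$. Hence $\hat g(r,h)=0$ unless $(r,h)\in\mathcal P$. A unit modulo $H$ has at most two square roots, so two applications of Parseval's identity give
\begin{align}
\label{parseval}
\sum_{(r,h)\in\mathcal P}|\hat g(r,h)|^2=\frac1H\sum_{n\bmod DH}|g(n)|^2\leq\frac{2}{D}\sum_{m\bmod H}|F_m|^2\leq\frac2D\|F\|_\infty^2.
\end{align}

Put $\tau=2Hz$, so that $2Hz_t=\tau_t$. Dividing the summation variable by $D$, we see that
$$
(\im z_t)^{\frac\nu2+\frac14}\sum_{n\equiv r\bmod D}n^\nu e\left(n^2z_t+\frac{hn}{DH}\right)=2^{-\frac\nu2-\frac14}D^{-\frac12}\,\vartheta_{r/D,h/H}(\tau_t).
$$
Thus \eqref{frozen} and \eqref{eigen} yield
$$
|\Phi(z_t)|^2\leq\frac1D\Bigl|\sum_{(r,h)\in\mathcal P}\hat g(r,h)\,\vartheta_{r/D,h/H}(\tau)\,e\left(-\frac{th^2}H\right)\Bigr|^2.
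$$
We sum over $t$ by orthogonality, and then use Cauchy's inequality with Lemma~\ref{count}:
\begin{align*}
\sum_{t=0}^{H-1}|\Phi(z_t)|^2&\leq \frac HD\sum_{m\bmod H}\Bigl|\sum_{\substack{(r,h)\in\mathcal P\\h^2\equiv m\bmod H}}\hat g(r,h)\,\vartheta_{r/D,h/H}(\tau)\Bigr|^2\\
&\leq 2\Delta^2D\,B(\tau)\sum_{(r,h)\in\mathcal P}|\hat g(r,h)|^2.
\end{align*}
The lemma now follows from \eqref{parseval}.
\end{proof}

The group $\Gamma_0(N)$ has index $H$ in $\Gamma_0(4H^2)$, and the matrices $\left(\begin{smallmatrix}1&0\\4H^2t&1\end{smallmatrix}\right)$ with $0\leq t<H$ represent the cosets. Consequently
$$
\|\Phi\|^2=\int_{\Gamma_0(4H^2)\backslash\mathbb H}\sum_{t=0}^{H-1}|\Phi(z_t)|^2\,d\mu(z)\ll\Delta^2\int_{\Gamma_0(4H^2)\backslash\mathbb H}B(2Hz)\,d\mu(z).
$$
The substitution $\tau=2Hz$ conjugates $\Gamma_0(4H^2)$ to the subgroup of $\SL$ defined by $b\equiv c\equiv0\bmod 2H$. The two groups have the same covolume, and hence the same index $6H^2(1+1/q)$. By Lemma \ref{theta} the last integral is therefore $O(H^2)$. Combining this with Lemma \ref{bessel}, we arrive at
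\begin{align}
\label{mean}
\int_0^\infty|\phi(y)|^2\frac{dy}{y^2}\ll\Delta^2H^2.
\end{align}


\section{Mellin transform and the central value}
\label{sec-mellin}

It remains to pass from $\phi$ to the $L$-function. Put $\kappa=k-1+\nu$. Multiplying the Fourier series of $F$ and $\Theta$ gives
$$
\phi(y)=2y^{\frac\kappa2+\frac34}\sum_{n=1}^\infty\lambda_f(n^2)\chi(n)n^{\kappa}e^{-4\pi n^2y}.
$$
In particular $\phi(y)\ll e^{-y}$ for $y\geq1$. Let
$$
I(s)=\int_0^\infty\phi(y)\,y^{\frac s2-\frac34}\frac{dy}y.
$$
For large $\re s$ we may integrate term by term, and \eqref{series} gives
\begin{align}
\label{mellin}
\Gamma\left(\frac{s+\kappa}2\right)L(s,\Sym f\otimes\chi)=\frac12(4\pi)^{\frac{s+\kappa}2}L(2s,\chi^2)I(s).
\end{align}
For $\re s=\frac12+\delta$ with $\delta>0$, Cauchy's inequality and \eqref{mean} show that the range $0<y\leq 1$ contributes to $I(s)$ at most
$$
\int_0^1|\phi(y)|\,y^{\frac{\delta-3}2}dy\leq\left(\int_0^1|\phi(y)|^2\frac{dy}{y^2}\right)^{\frac12}\left(\int_0^1y^{\delta-1}dy\right)^{\frac12}\ll\delta^{-\frac12}\Delta H.
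$$
Hence $I(s)$ is holomorphic for $\re s>\frac12$, and \eqref{mellin} holds throughout this half-plane.

Now take $\delta=1/\log M$, which is less than $\frac12$. On the line $\re s=\frac12+\delta$ we have $I(s)\ll\delta^{-1/2}\Delta H$ and $|L(2s,\chi^2)|\leq\zeta(1+2\delta)\ll\delta^{-1}$. The gamma factor in \eqref{mellin} is one of the three that occur in $\Lambda(s,\chi)$, and the other two are $O(1)$ on this line. Therefore
$$
\Lambda(s,\chi)\ll M^{\frac34}\Delta H(\log M)^{\frac32}\qquad\text{for }\re s=\tfrac12+\delta.
$$
The same is true for $\bar\chi$, so by \eqref{fe} this bound also holds for $\re s=\frac12-\delta$. By the Phragm\'en--Lindel\"of principle it holds at $s=\frac12$. Since $H=(\Delta M)^{2/3}$, we conclude that
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_f\Delta^{\frac53}M^{\frac23}(\log M)^{\frac32}.
$$
We have $\Delta\leq q^2$ in general, and $\Delta=1$ when $3\mid\ell$. This proves Theorem \ref{mthm}. \qed


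\end{document}
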